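\documentclass{article}
\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\usepackage{amsrefs}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}{Example}[section]
\newtheorem{df}{Definition}[section]
\theoremstyle{remark}
\newtheorem{que}{Question}[section]

\DeclareMathOperator{\Obs}{Obs}
\DeclareMathOperator{\per}{Per}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\inte}{int}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\U}{\mathcal U}
\newcommand{\A}{\mathcal A}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}

\title{Observing Maps with Finite Precision}
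\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study when the state of a dynamical system can be recovered from the time series of a continuous observable that is read with a fixed error. We find the sharp threshold for continuous maps of finite dimensional compact metric spaces with zero-dimensional sets of periodic points. Suitable $m$ functions into $[0,1]$, read with precision $\epsilon$, determine the state up to $\delta$ if the entropy at scale $\delta$ is less than $m\log\lceil1/\epsilon\rceil$ and a necessary condition on periodic points holds. No such functions exist if that entropy is greater. As a consequence, Krieger's embedding theorem extends to all expansive homeomorphisms and gives the least cardinality of a topological generator. We also answer a question of Achigar, Artigue and Monteverde: the observability numbers of positively expansive maps in dimension $d$ are exactly $1,\ldots,d+1$.
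\end{abstract}

\section{Introduction}

Let $T\colon X\to X$ be a continuous map of a compact metric space $(X,\dist)$, and suppose that all we can see of an orbit is the time series $f(x),f(Tx),\ldots$ of a continuous function $f\colon X\to\R^m$. Aeyels \cite{Ae} and Takens \cite{Takens} showed that, for generic smooth systems and observables, finitely many terms of this series determine the state. Topological versions were obtained by Gutman \cite{Gut16} for injective maps, by Achigar, Artigue and Monteverde \cite{AAM} for locally injective maps, and by Kato \cite{Kato} for wider classes of non-invertible maps. Shi \cite{Shi} recently proved a sharp result for homeomorphisms of spaces that may be infinite dimensional. In all these theorems the values of $f$ are known exactly, and the hypotheses concern dimension.

An actual instrument has a bounded range and a positive error. For this reason \emph{strict observability} was introduced in \cite{AAM}: two time series count as different only if, at some time, they are more than $\epsilon$ apart. It is proved there that this property characterizes expansivity. However, the precision $\epsilon$ comes from a compactness argument, which gives no information on its size. For a non-expansive map the same argument recovers the state up to an error $\delta$, but with a precision that degenerates as $\delta\to0$. Sufficient conditions for the stability of delay coordinates are known \cite{EYWR}. We ask for the exact limit: which systems can be observed with a \emph{given} precision?

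In this paper we show that the answer depends on entropy and periodic points, and not on the value of the dimension. An instrument with range $[0,1]^m$ and precision $\epsilon$ can tell apart $N=\lceil1/\epsilon\rceil^m$ values. Our main result, Theorem \ref{thmMain}, says that the threshold for recovering the state up to $\delta$ is $h_\delta(T)=\log N$, where $h_\delta$ is the entropy at scale $\delta$. The only other obstruction lies in the periodic points. The map need not be expansive or locally injective. Corollary \ref{corAll} gives conditions, necessary and sufficient on connected spaces, for one fixed precision to serve for every $\delta$. Corollary \ref{corPert} is a quantitative form of Takens' theorem for homeomorphisms: below the threshold, every observable can be made to work with precision $\epsilon$ by a perturbation of size about $N\epsilon/2$.

Entropy is also the threshold in the data rate theorems of control theory \cites{Savkin,MP}. There the sensor has a clock and a memory, and it depends discontinuously on the state. Theorem \ref{thmMain} shows that, apart from the condition on periodic points, a single continuous function of the present state does equally well.

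In \S\ref{secExp} we turn to expansive systems. Keynes and Robertson \cite{KR} proved that a homeomorphism is expansive if and only if it has a generator, that is, a finite open cover whose itineraries determine the points. Theorem \ref{thmGen} computes the least cardinality of a generator, and with it the optimal precision of a strict observation, for every expansive homeomorphism. In dimension zero this is Krieger's embedding theorem into full shifts \cite{Kr}. In positive dimension the closest results that we know are those of Burguet \cite{Bu} and of Burguet and Downarowicz \cite{BD}, who construct generating partitions of optimal size. Open covers are more demanding, since the symbol of a point near a boundary is ambiguous, independently at each visit. A different zero-error extension of Krieger's theorem, for subshifts sent through a sliding block code, is due to MacDonald \cite{Mac}.

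Finally, we consider the \emph{observability number} $\Obs(T)$, the least number of continuous real functions whose exact time series separate all initial states. In \cite{AAM} it is shown that $\Obs(T)=2$ for positively expansive maps on tori, and it is asked whether this holds on every space of positive dimension. Theorem \ref{thmObs} gives a negative answer and lists the possible values. In dimension $d$ they are $1,\ldots,d+1$, and on closed manifolds they are $2,\ldots,d+1$. An expanding map of the Klein bottle already requires three functions.

\section{Observability with finite precision}\label{secObs}

Here we formulate the main result, reduce it to a statement on separating sets, and obtain its first corollaries. Throughout, $X$ is a non-empty compact metric space, $T\colon X\to X$ is continuous, $\dim$ is the topological dimension \cite{HW}, and $\R^m$ carries the maximum norm. Spaces of continuous functions have the uniform topology.

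Let $\per_n(T)$ be the set of periodic points of period at most $n$, and let $q_n(T)$ be the number of points of least period $n$. Put $\Z_N=\Z/N\Z$, and let $\Sigma_N=(\Z_N)^\Z$ be the full shift, with shift map $\sigma$. We write $q_n(N)$ for its number of points of least period $n$. An elementary count gives $q_n(N)\geq N^n/2$ for $N\geq2$.

\begin{df}
Given $\epsilon,\delta>0$, a function $f\in C(X,\R^m)$ is an \emph{$(\epsilon,\delta)$-observer} of $T$ if there is $n\geq0$ such that, for all $x,y\in X$,
$$\|f(T^kx)-f(T^ky)\|\leq\epsilon\ \text{ for }k=0,\ldots,n\quad\Longrightarrow\quad\dist(T^nx,T^ny)<\delta.$$
We call $\epsilon$ the \emph{precision} and $\delta$ the \emph{resolution}.
\end{df}

Thus, if each reading has an arbitrary error of size at most $\epsilon/2$, any two present states compatible with the last $n+1$ readings are less than $\delta$ apart.

\begin{rmk}\label{rmkOpen}
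By compactness of $X\times X$, an $(\epsilon,\delta)$-observer is also an $(\epsilon',\delta')$-observer for some $\epsilon'>\epsilon$ and $\delta'<\delta$. Hence the $(\epsilon,\delta)$-observers form an open set. In particular, on a smooth manifold the observers obtained below can be taken smooth.
\end{rmk}

Let $s(n,\delta)$ be the least cardinality of a cover of $X$ by sets $P$ with $\diam T^kP<\delta$ for $0\leq k<n$. This sequence is submultiplicative. The \emph{entropy at scale $\delta$} is
$$h_\delta(T)=\lim_{n\to\infty}\frac1n\log s(n,\delta).$$
As $\delta\to0$ it increases to the topological entropy $h(T)$.

\begin{df}
The periodic points of $T$ are \emph{$(N,\delta)$-codable} if for each $n\geq1$ there is a continuous function $c\colon\per_n(T)\to\Z_N$ such that $\dist(p,q)<\delta$ whenever $c(T^kp)=c(T^kq)$ for all $k\geq0$.
\end{df}

If $q_n(T)\leq q_n(N)$ for all $n$, then each $\per_n(T)$ is finite and admits an equivariant injection into $\Sigma_N$. In that case the periodic points are $(N,\delta)$-codable for every $\delta$.

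\begin{thm}\label{thmMain}
Let $T\colon X\to X$ be a continuous map of a finite dimensional compact metric space with $\dim\per_n(T)\leq0$ for all $n$. Let $m\geq1$, $0<\epsilon<1$, $\delta>0$ and $N=\lceil1/\epsilon\rceil^m$.
\begin{enumerate}
\item If $T$ has an $(\epsilon,\delta)$-observer $f\colon X\to[0,1]^m$, then $h_\delta(T)\leq\log N$ and the periodic points are $(N,\delta)$-codable.
\item If $h_\delta(T)<\log N$ and the periodic points are $(N,\delta)$-codable, then $T$ has an $(\epsilon,\delta)$-observer $f\colon X\to[0,1]^m$.
\end{enumerate}
\end{thm}

The substantial part is the second one. It follows from the next result, which is proved in \S\ref{secProof}. Given pairwise disjoint sets $F_i$, we say that they \emph{separate $x$ and $y$ at time $k$} if $T^kx\in F_i$ and $T^ky\in F_j$ for some $i\neq j$.

\begin{thm}\label{thmSep}
Let $T\colon X\to X$ be a continuous map of a finite dimensional compact metric space with $\dim\per_n(T)\leq0$ for all $n$. Let $N\geq2$ and $\delta>0$ be such that $h_\delta(T)<\log N$ and the periodic points are $(N,\delta)$-codable. Then for every $M\geq1$ there are $n\geq0$ and pairwise disjoint compact sets $F_i\subseteq X$, $i\in\Z_N$, which separate $x$ and $y$ at $M$ or more times in $[0,n]$ whenever $\dist(T^nx,T^ny)\geq\delta$.
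\end{thm}

For the necessary conditions we use open covers.

\begin{df}
An open cover $\U=\{U_i\}_{i\in\Z_N}$, in which empty members are allowed, \emph{resolves $\delta$} if there is $n\geq0$ such that for every word $w=w_0\cdots w_n$ the set
$$C(w)=\{T^nx: T^kx\in U_{w_k}\text{ for }k=0,\ldots,n\}$$
has diameter less than $\delta$.
\end{df}

\begin{rmk}\label{rmkCover}
An $(\epsilon,\delta)$-observer $f\colon X\to[0,1]^m$ yields an open cover with $\lceil1/\epsilon\rceil^m$ members that resolves $\delta$. Indeed, take $\epsilon',\delta'$ as in Remark \ref{rmkOpen} and cover $[0,1]^m$ by that many open cubes of diameter less than $\epsilon'$. For their preimages under $f$ we have $\diam C(w)\leq\delta'$.
\end{rmk}

Let $X_\infty=\bigcap_{j\geq0}T^jX$. Each point of this set lies on a \emph{full orbit}, that is, a sequence $(x_k)_{k\in\Z}$ with $Tx_k=x_{k+1}$.

\begin{prop}\label{propNec}
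Let $\U=\{U_i\}_{i\in\Z_N}$ be an open cover that resolves $\delta$. Then:
\begin{enumerate}
\item $h_\delta(T)\leq\log N$,
\item if $p,q$ are periodic, and $T^kp,T^kq$ lie in a common member of $\U$ for each $k\geq0$, then $\dist(p,q)<\delta$,
\item if $U_a\cap U_b\cap X_\infty\neq\varnothing$ for some $a\neq b$, then $h_{2\delta}(T)<\log N$.
\end{enumerate}
Moreover, if every $\delta>0$ is resolved by some open cover with $N$ members, then $h(T)\leq\log N$ and $q_j(T)\leq q_j(N)$ for all $j$.
\end{prop}

\begin{proof}
Let $n$ be as in the definition. For a word $w$ of length $j$ put $U_w=\bigcap_{0\leq k<j}T^{-k}U_{w_k}$. For $n\leq t<j$ we have $T^tU_w\subseteq C(w_{t-n}\cdots w_t)$. Intersecting the sets $U_w$ with the members of a cover that realizes $s(n+1,\delta)$, we get $s(j,\delta)\leq s(n+1,\delta)N^j$. This proves the first item. In the second we have $\dist(T^tp,T^tq)<\delta$ for all $t\geq n$, and we take for $t$ a multiple of both periods.

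For the third item, take a full orbit $(z_k)$ with $z_0\in U_a\cap U_b$. The segment $z_{-n},\ldots,z_n$ has two itineraries $u,u'$ with respect to $\U$ that differ only in the central letter. Cut each word of length $j(2n+1)$ into $j$ blocks of length $2n+1$. Call two words equivalent if they coincide after identifying the blocks $u$ and $u'$. There are $(N^{2n+1}-1)^j$ classes.

Let $P$ be the union of the sets $U_w$ over one class, and let $n\leq t<j(2n+1)$. If the interval $[t-n,t]$ contains the center of a block, then it is contained in that block. Therefore either all the words of the class agree on $[t-n,t]$, or they show there two corresponding subwords $v,v'$ of $u,u'$. In the latter case $C(v)$ and $C(v')$ share one of the points $z_k$. In both cases $\diam T^tP<2\delta$. As in the first item, we conclude that
$$h_{2\delta}(T)\leq\frac{\log(N^{2n+1}-1)}{2n+1}<\log N.$$

In the last assertion, the entropy bound follows from the first item. Let $P$ be a finite union of periodic orbits, and take a cover that resolves some $\delta$ smaller than all distances between distinct points of $P$. Choose $c\colon P\to\Z_N$ with $p\in U_{c(p)}$. By the second item, the itineraries under $c$ define an equivariant injection $P\to\Sigma_N$. Such a map preserves least periods.
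\end{proof}

\begin{proof}[Proof of Theorem \ref{thmMain}]
Given an observer, consider the cover of Remark \ref{rmkCover}. Since $\per_n(T)$ is compact and of dimension at most zero, there is a continuous $c\colon\per_n(T)\to\Z_N$ with $p\in U_{c(p)}$ for all $p$. The first part now follows from Proposition \ref{propNec}.

For the second part, let $l=\lceil1/\epsilon\rceil-1$, so that $1\leq l<1/\epsilon$. The $N$ points $v_i$ of the grid $\{0,1/l,\ldots,1\}^m$ are more than $\epsilon$ apart. Take the sets $F_i$ of Theorem \ref{thmSep}, put $f=v_i$ on $F_i$, and extend $f$ to a continuous function $X\to[0,1]^m$ by Tietze's theorem.
\end{proof}

When all resolutions are required, the hypothesis on the dimension of the periodic sets can be dropped. On connected spaces we can also decide the case of equality.

\begin{cor}\label{corAll}
Let $T$ be a continuous map of a finite dimensional compact metric space $X$. Let $m\geq1$, $0<\epsilon<1$ and $N=\lceil1/\epsilon\rceil^m$. Each of the following statements implies the next:
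\begin{enumerate}
\item $h_\delta(T)<\log N$ for all $\delta>0$, and $q_n(T)\leq q_n(N)$ for all $n$,
\item for every $\delta>0$ there is an $(\epsilon,\delta)$-observer $f\colon X\to[0,1]^m$,
\item $h(T)\leq\log N$, and $q_n(T)\leq q_n(N)$ for all $n$.
\end{enumerate}
If $X$ is connected then the first two are equivalent.
\end{cor}

\begin{proof}
The first implication follows from Theorem \ref{thmMain}, and the second from Remark \ref{rmkCover} and Proposition \ref{propNec}.

Suppose that $X$ is connected and that the second statement holds. Then $X_\infty$ is connected. Given $\delta$, take an open cover with $N$ members that resolves $\delta/2$. If two members meet in $X_\infty$, then $h_\delta(T)<\log N$ by Proposition \ref{propNec}. Otherwise $X_\infty$ lies in a single member $U_a$, and so $X_\infty\subseteq C(a\cdots a)$. Then $\diam T^jX<\delta$ for all large $j$, and $h_\delta(T)=0$.
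\end{proof}

\begin{ex}
Let $Tx=\lambda x(1-x)$ on $[0,1]$, with $0<\lambda\leq4$. Then $h(T)\leq\log2$ and $q_n(T)\leq2^n\leq q_n(3)$. Hence for every $\epsilon<1/2$ and every $\delta>0$ there is an $(\epsilon,\delta)$-observer with values in $[0,1]$. The state can thus be recovered as accurately as we wish, although each reading may be wrong by almost a quarter of the range. The same holds for $z\mapsto z^2$ on the circle. For this map $h_\delta(T)=\log2$ if $\delta$ is small, so the bound $1/2$ is optimal.
\end{ex}

The observer depends on $\delta$, and our proof gives no useful bound on its modulus of continuity or on the number of readings. On the other hand, for a homeomorphism it can be found near any prescribed observable.

\begin{cor}\label{corPert}
Under the hypotheses of Theorem \ref{thmSep}, suppose that $T$ is a homeomorphism. For all $f_0\in C(X,\R)$, $\epsilon>0$ and $r>N\epsilon/2$ there is an $(\epsilon,\delta)$-observer $f\in C(X,\R)$ with $\sup|f-f_0|<r$.
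\end{cor}

\begin{proof}
We round $f_0$ to one of $N$ shifted lattices, as in quantization index modulation \cite{CW}. Choose $\epsilon'>\epsilon$ and $\gamma>0$ with $N\epsilon'/2+\gamma<r$. By Lemma \ref{lemTame} below, there are a finite partition $\{P_j\}$ of $X$, numbers $v_j$ and an integer $D$ with the following properties: $|f_0-v_j|<\gamma$ on $P_j$, and each orbit visits $\bigcup_j\partial P_j$ at most $D$ times.

Apply Theorem \ref{thmSep} with $M=2D+1$, and take disjoint open sets $G_i\supseteq F_i$. If $\dist(T^nx,T^ny)\geq\delta$, then for some $k\in[0,n]$, some $i\neq i'$ and some $j,j'$ we have
$$T^kx\in G_i\cap\inte P_j,\qquad T^ky\in G_{i'}\cap\inte P_{j'}.$$
These pairs $(x,y)$ form a compact set, so the same is true for suitable compact subsets $F_{i,j}\subseteq G_i\cap\inte P_j$. Let $v_{i,j}$ be a point of $\epsilon'(i+N\Z)$ nearest to $v_j$. Put $g=v_{i,j}-f_0$ on $F_{i,j}$, and extend $g$ continuously to $X$ keeping the bound $|g|\leq N\epsilon'/2+\gamma$. As $|v_{i,j}-v_{i',j'}|\geq\epsilon'$ for $i\neq i'$, the function $f=f_0+g$ is an $(\epsilon,\delta)$-observer.
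\end{proof}

\begin{rmk}
The size of the perturbation is optimal up to $\epsilon/2$. An $(\epsilon,\delta)$-observer with $\sup|f|\leq(N-1)\epsilon/2$ gives, as in Remark \ref{rmkCover}, a cover with $N-1$ members that resolves $\delta$. This is impossible if $h_\delta(T)>\log(N-1)$.
\end{rmk}

\section{Generators and expansive maps}\label{secExp}

For expansive systems a single observable works at all resolutions. We first determine how precise it must be, and then how many components it must have.

A homeomorphism $T$ is \emph{expansive} if there is $\delta>0$ such that any two distinct points satisfy $\dist(T^kx,T^ky)>\delta$ for some $k\in\Z$. A continuous map is \emph{positively expansive} if the same holds with $k\geq0$. In both cases $\delta$ is called an \emph{expansivity constant}. It is well known that for these systems $\dim X<\infty$, the sets $\per_n(T)$ are finite, and $h_\delta(T)=h(T)$ for all small $\delta$; see \cites{Ma,AH,Wa}.

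Let $T$ be a homeomorphism. A finite open cover $\{U_i\}$ is a \emph{generator} \cite{KR} if $\bigcap_{k\in\Z}T^{-k}\overline{U_{i_k}}$ has at most one point for every sequence $(i_k)$. Following \cite{AAM}, a function $f$ \emph{strictly bilaterally observes $T$ with precision $\epsilon$} if for all $x\neq y$ there is $k\in\Z$ with $\|f(T^kx)-f(T^ky)\|>\epsilon$.

\begin{thm}\label{thmGen}
Let $T$ be an expansive homeomorphism of a compact metric space $X$. Let $m\geq1$, $0<\epsilon<1$ and $N=\lceil1/\epsilon\rceil^m$. The following statements are equivalent:
\begin{enumerate}
\item $T$ has a generator with at most $N$ members,
\item some $f\in C(X,[0,1]^m)$ strictly bilaterally observes $T$ with precision $\epsilon$,
\item either $T$ is conjugate to $\Sigma_N$, or $h(T)<\log N$ and $q_n(T)\leq q_n(N)$ for all $n$.
\end{enumerate}
\end{thm}

\begin{proof}
($3\to2$) For the full shift, assign to each value of the zeroth coordinate a different point of the grid used in the proof of Theorem \ref{thmMain}. In the other case, Corollary \ref{corAll} gives an $(\epsilon,\delta)$-observer $f$, where $\delta$ is an expansivity constant. If $x\neq y$ then $\dist(T^jx,T^jy)>\delta$ for some $j$, and we apply the definition of observer to $T^{j-n}x$ and $T^{j-n}y$.

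($2\to1$) Let $\delta$ be an expansivity constant. The function
$$(x,y)\mapsto\sup_{k\in\Z}\|f(T^kx)-f(T^ky)\|$$
is lower semicontinuous. So it is at least some $\epsilon'>\epsilon$ on the compact set where $\dist(x,y)\geq\delta$. Being invariant, it is at least $\epsilon'$ whenever $x\neq y$. Cover $[0,1]^m$ by $N$ open cubes of diameter less than $\epsilon'$. Their preimages form a generator.

($1\to3$) Let $\{U_i\}_{i\in\Z_N}$ be a generator, with empty sets added if needed. Given $\delta>0$, by compactness there is $r$ such that all the sets $\bigcap_{|k|\leq r}T^{-k}\overline{U_{i_k}}$ have diameter less than $\delta$. Then $\{T^{-r}U_i\}$ resolves $\delta$, with $n=2r$. Proposition \ref{propNec} gives $h(T)\leq\log N$ and the inequalities on periodic points.

Suppose that $h(T)=\log N$, and take $\delta$ with $h_{2\delta}(T)=h(T)$. By the third item of Proposition \ref{propNec}, the sets $U_i$ are pairwise disjoint. The itinerary map is then a conjugacy onto a subshift of $\Sigma_N$ of entropy $\log N$. The only such subshift is $\Sigma_N$.
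\end{proof}

Every $N\geq2$ occurs in the theorem with $m=1$. Thus, if $X$ has more than one point, the least cardinality $g(T)$ of a generator is the least $N\geq2$ that satisfies the third statement. A function into $[0,1]$ can strictly bilaterally observe $T$ with precision $\epsilon$ if and only if
$$\epsilon<\frac1{g(T)-1}.$$

\begin{ex}
Let $T$ be the automorphism of the two-torus given by $\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$. Its entropy is $\log\lambda$, with $\lambda=(3+\sqrt5)/2\in(2,3)$. For $n\leq5$ the numbers $q_n(T)$ are $1,4,15,40,120$, and the numbers $q_n(3)$ are $3,6,24,72,240$. For $n\geq6$ we have $q_n(T)\leq\lambda^n\leq3^n/2$. So $g(T)=3$: there are three open sets covering the torus whose itineraries determine the points, and two do not suffice.
\end{ex}

For a non-invertible map, distinct points may have the same iterate. If such pairs are excluded, as in the main theorem of \cite{AAM}, we find the same threshold.

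\begin{cor}\label{corPos}
Let $T\colon X\to X$ be positively expansive, and let $m\geq1$, $0<\epsilon<1$ and $N=\lceil1/\epsilon\rceil^m$. Suppose that $h(T)<\log N$ and $q_j(T)\leq q_j(N)$ for all $j$. Then there are $f\in C(X,[0,1]^m)$ and $n\geq0$ such that $T^nx\neq T^ny$ implies $\|f(T^kx)-f(T^ky)\|>\epsilon$ for some $k\geq0$. If $X$ is connected, the converse holds.
\end{cor}

\begin{proof}
By Corollary \ref{corAll} there is an $(\epsilon,\delta)$-observer, with $\delta$ an expansivity constant. If its time series at $x$ and $y$ stay within $\epsilon$, then $\dist(T^jx,T^jy)<\delta$ for all $j\geq n$. Hence $T^nx=T^ny$.

Conversely, let $f$ and $n$ be as in the statement and let $\delta>0$. By compactness there is $r\geq0$ such that we can take $k\leq n+r$ for all pairs with $\dist(T^nx,T^ny)\geq\delta$. Then $f\circ T^r$ is an $(\epsilon,\delta)$-observer, with $n+r$ in place of $n$. We conclude by Corollary \ref{corAll}.
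\end{proof}

We now consider the excluded pairs, for which the obstruction is topological. The \emph{observability number} $\Obs(T)$ is the least $m\geq1$ for which there is $f\in C(X,\R^m)$ such that $x\mapsto(f(T^kx))_{k\geq0}$ is injective. In \cite{AAM}*{Question 3.1} it is asked whether $\Obs(T)=2$ for all positively expansive maps with $\dim X\geq1$.

\begin{thm}\label{thmObs}
Let $d\geq1$. Every positively expansive map of a compact metric space of dimension $d$ satisfies $\Obs(T)\leq d+1$. Each of the values $1,\ldots,d+1$ occurs on a connected space of dimension $d$. The values that occur on closed connected $d$-manifolds are exactly $2,\ldots,d+1$.
\end{thm}

We use the following consequence of \cite{AAM}*{Corollary 2.6}: if $T$ is positively expansive, then $\Obs(T)$ is the least $m\geq1$ such that some $f\in C(X,\R^m)$ is injective on each fiber $T^{-1}(x)$.

\begin{lem}\label{lemProd}
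If $T\colon X\to X$ and $S\colon Y\to Y$ are positively expansive, then $\Obs(T\times S)=\max\{\Obs(T),\Obs(S)\}$.
\end{lem}

\begin{proof}
The product is positively expansive. Restriction to the slices $X\times\{y\}$ and $\{x\}\times Y$ gives the inequality $\geq$. For the other one, let $f$ and $g$ take values in $\R^m$ and be injective on the fibers of $T$ and $S$, respectively. The set of pairs $x\neq x'$ with $Tx=Tx'$ is compact, so $\|f(x)-f(x')\|$ has a positive lower bound on it. Hence $f(x)+\lambda g(y)$ is injective on the fibers of $T\times S$ for small $\lambda>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmObs}]
A theorem of Eilenberg (see \cite{BFM}) says that if $T\colon X\to Y$ is a map of compact metric spaces with zero-dimensional fibers and $\dim Y\leq d$, then $(T,f)$ is injective for some $f\in C(X,[0,1]^{d+1})$. A positively expansive map has finite fibers, so $\Obs(T)\leq d+1$.

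On a closed connected manifold, $T$ is a finite covering by invariance of domain, and it is not injective \cite{CK}. If a continuous real function were injective on its fibers, the points at which it is largest in their fiber would form a non-empty proper clopen set. Thus $\Obs(T)\geq2$. It remains to give examples.

{\sc The value 1.} Let $\pi\colon\R^2\to\R^2/\Z^2$ be the projection. Let $G$ be the image of the two coordinate axes, a wedge of two circles of length $1$, with its path metric. Define $e\colon G\to\R^2$ by running around the boundary of $[0,1]^2$ on the first circle and around the boundary of $[-1,0]^2$ on the second, starting at the origin with speed $4$. Then $e$ is injective. The map $T=\pi\circ e\colon G\to G$ is locally injective and multiplies lengths by $4$. So it multiplies small distances by $4$, and it is positively expansive.

If $x\neq y$ and $Tx=Ty$, then $e(x)-e(y)\in\Z^2\setminus\{0\}$. Therefore the composition of $e$ with $(s,t)\mapsto s+\sqrt2\,t$ is injective on the fibers of $T$, and $\Obs(T)=1$. By Lemma \ref{lemProd} the same holds for the product map on $G^d$.

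{\sc The value $k+1$, for $1\leq k\leq d$.} On the torus $\T^k\subset\C^k$, let $\tau_i$ be the involution that replaces $z_i$ by $-z_i$ and, if $i<k$, replaces $z_{i+1}$ by $\bar z_{i+1}$. These involutions commute and generate a group $\Gamma$ of order $2^k$. The action is free, since a product of distinct generators with least index $i$ sends $z_i$ to $-z_i$. The map
$$(z_1,\ldots,z_k)\mapsto(z_1^3,\ldots,z_{k-1}^3,z_k^2)$$
commutes with $\tau_1,\ldots,\tau_{k-1}$. It induces an expanding map $T_k$ of the closed flat manifold $K_k=\T^k/\langle\tau_1,\ldots,\tau_{k-1}\rangle$. For instance, $K_1$ is the circle and $K_2$ is the Klein bottle. The classes of $z$ and $\tau_kz$ are distinct and have the same image under $T_k$. We claim that every $f\in C(K_k,\R^k)$ takes equal values on some such pair.

The quotient $\T^k/\Gamma$ is a real Bott manifold, and the following computation is standard for these spaces \cite{KM}. Let $L_i$ be the real line bundle over it whose sections are the functions on $\T^k$ that are odd under $\tau_i$ and even under the other generators. Let $a_i=w_1(L_i)$ be its first Stiefel--Whitney class. For $i\geq2$, the pair $(\operatorname{Re}z_i,\operatorname{Im}z_i)$ is a nowhere zero section of $L_i\oplus(L_i\otimes L_{i-1})$. Hence $a_i^2=a_ia_{i-1}$, and by induction $a_k^k=a_1\cdots a_k$.

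The section $(\operatorname{Re}z_1,\ldots,\operatorname{Re}z_k)$ of $L_1\oplus\cdots\oplus L_k$ is transverse to zero. It has exactly one zero, because its $2^k$ zeros in $\T^k$ form a single $\Gamma$-orbit. Thus $a_1\cdots a_k\neq0$. It follows that $w_k(L_k^{\oplus k})=a_k^k\neq0$, and so every section of $L_k^{\oplus k}$ vanishes somewhere. Since $f-f\circ\tau_k$ is such a section, the claim is proved.

Together with the upper bound, this gives $\Obs(T_k)=k+1$. By Lemma \ref{lemProd}, the product of $T_k$ with $d-k$ copies of $T_1$ is an example in dimension $d$.
\end{proof}

Expansive systems are automatically finite dimensional. In \S\ref{secProof} finite dimension is used only to find sets whose boundaries are visited a bounded number of times by each orbit. This suggests the following problem.

\begin{que}
Does Theorem \ref{thmMain} hold for homeomorphisms of infinite dimensional spaces with the small boundary property, that is, with a base of open sets whose boundaries are null for all invariant measures?
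\end{que}

\section{Proof of Theorem \ref{thmSep}}\label{secProof}

A natural attempt is to take a fine partition, recode its itineraries with $N$ symbols by Krieger's theorem, and use the interiors of the resulting sets. This is not enough. Each visit to the boundary of the partition erases a block of symbols as long as the window of the code, and a longer code that corrects those erasures creates longer ones.

We proceed in three steps. Lemma \ref{lemCode} provides a partition to which Krieger's theorem applies, and whose boundary is visited at most $D$ times by each orbit. Lemma \ref{lemHamming} strengthens Krieger's embedding so that it tolerates a prescribed number of wrong symbols. Proposition \ref{propRepair} then uses wrong symbols to carry information: a visit to the boundary changes a few widely spaced later symbols, and their positions identify the erased block. The number of changes in any one window is bounded independently of the length of the code, so the construction is not circular.

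Until the final proof we assume that $T$ is a homeomorphism, $\dim X\leq d$ and $\dim\per_n(T)\leq0$ for all $n$. We fix $N\geq2$, $\delta>0$ and a continuous pseudometric $\varrho$ on $X$. Diameters, $s(n,\delta)$, $h_\delta(T)$ and codability refer to $\varrho$.

\begin{df}
A set $B\subseteq X$ is \emph{thin} if there is $D$ such that, for every $x\in X$, at most $D$ integers $k$ satisfy $T^kx\in B$. A set is \emph{tame} if its boundary is thin. A function from $X$ to a finite set is \emph{tame} if its level sets are tame.
\end{df}

The tame sets form a $T$-invariant algebra of sets. The next lemma goes back to Kulesza \cite{Ku} and Lindenstrauss \cite{Li}. We give a short proof using unstable values, a tool that we take from \cite{AAM}. The fact needed is \cite{HW}*{Theorem VI.1}: if $K$ is a compact metric space and $\dim K\leq j$, then the functions that omit $0$ are dense in $C(K,\R^{j+1})$.

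\begin{lem}\label{lemTame}
If $C$ is compact and $U\supseteq C$ is open, then there is a tame open set $V$ with $C\subseteq V\subseteq U$.
\end{lem}

\begin{proof}
By the quoted fact and Tietze's theorem, for each $n$ the functions $\varphi\in C(X,\R)$ without zeros in $\per_n(T)$ form an open and dense set.

Let $k_0<\cdots<k_d$ be integers, and let $K$ be a compact set such that the sets $T^{k_i}K$ are pairwise disjoint. A function can be perturbed independently on these sets. Hence the $\varphi$ for which $(\varphi\circ T^{k_0},\ldots,\varphi\circ T^{k_d})$ omits $0$ on $K$ also form an open and dense set. For each choice of the $k_i$, countably many such $K$ cover the non-periodic points.

By Baire's theorem, there is a dense set of functions $\varphi$ whose zero set is visited at most $d$ times by every orbit. Choose one that is negative on $C$ and positive outside $U$, and let $V=\{\varphi<0\}$.
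\end{proof}

A set of integers is \emph{$L$-spaced} if its distinct elements differ by at least $L$. We need Krieger's marker lemma \cite{Kr} both for tame sets and for the clopen sets of a subshift.

\begin{lem}\label{lemMarker}
Let $\A$ be a $T$-invariant algebra of subsets of $X$ containing a base of open sets. Let $L\geq2$, and let $V\in\A$ be an open set containing $\per_{L-1}(T)$. Then there is $E\in\A$, disjoint from $V$, such that the set $\{k:T^kx\in E\}$ is $L$-spaced for all $x$, and meets $(-L,L)$ if $x\notin V$.
\end{lem}

\begin{proof}
Cover $X\setminus V$ by open sets $O_1,\ldots,O_s\in\A$ with $O_i\cap T^jO_i=\varnothing$ for $0<j<L$. Put $E_0=\varnothing$ and
$$E_i=E_{i-1}\cup\Bigl(O_i\setminus\Bigl(V\cup\bigcup_{|j|<L}T^jE_{i-1}\Bigr)\Bigr).$$
Then $E=E_s$ has the required properties.
\end{proof}

The times $k$ with $T^kx\in E$ are called the \emph{markers} of $x$. We say that a subshift $Y$ is \emph{$N$-small} if $h(Y)<\log N$ and $q_n(Y)\leq q_n(N)$ for all $n$. An \emph{embedding} is a continuous injection that commutes with the shifts.

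\begin{thm}[Krieger \cite{Kr}]\label{thmKrieger}
Every $N$-small subshift has an embedding into $\Sigma_N$.
\end{thm}

Put $H(t)=-t\log t-(1-t)\log(1-t)$. We will use the standard bound
\begin{equation}\label{eqBinom}
\sum_{j\leq n/L}\binom nj\leq e^{nH(1/L)}\qquad(L\geq2).
\end{equation}
For a function $\alpha$ from $X$ to a finite set $A$, let $\bar\alpha(x)=(\alpha(T^kx))_{k\in\Z}$, and let $Y_\alpha\subseteq A^\Z$ be the closure of $\bar\alpha(X)$.

\begin{lem}\label{lemCode}
Suppose that $h_\delta(T)<\log N$ and that the periodic points are $(N,\delta)$-codable. Then there is a tame function $\alpha$, with level sets of diameter less than $\delta$, such that $Y_\alpha$ is $N$-small.
\end{lem}

\begin{proof}
Choose $\theta>h_\delta(T)$ and $\eta>0$ with $\theta+2\eta<\log N$. Take $L\geq2$ so large that $2H(1/L)<\eta$ and, for all $n\geq L$,
$$s(n,\delta)\leq e^{\theta n},\qquad e^{(\theta+2\eta)n}\leq N^n/2.$$
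By Lemma \ref{lemTame}, the members of a cover realizing $s(n,\delta)$ can be enlarged to tame sets satisfying the same bounds on diameters. Making them disjoint, we obtain a tame function $\beta_n\colon X\to\{1,\ldots,s(n,\delta)\}$ whose level sets $P$ satisfy $\diam T^kP<\delta$ for $0\leq k<n$.

{\sc Labels near the short periodic orbits.} Let $c\colon\per_{L-1}(T)\to\Z_N$ be given by codability, and let $\Xi\subset\Sigma_N$ be the set of its itineraries. This is a finite invariant set of sequences of period less than $L$. The points with itinerary $\xi$ form a compact set $P_\xi$ of diameter less than $\delta$, and $TP_\xi=P_{\sigma\xi}$. Take pairwise disjoint tame open sets $U_\xi\supseteq P_\xi$ of diameter less than $\delta$, such that $TU_\xi$ meets $U_{\xi'}$ only if $\xi'=\sigma\xi$.

Choose $l\geq2$ with $2H(1/l)+\frac1l\log(1+|\Xi|)<\eta$, and put
$$U=\bigcup_{\xi\in\Xi} U_\xi,\qquad V=\bigcap_{|j|\leq l}T^{-j}U,\qquad V'=\bigcap_{|j|\leq2L}T^{-j}V.$$
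Define $a(x)=\xi$ if $x\in V\cap U_\xi$, and $a(x)=*$ if $x\notin V$.

{\sc Labels elsewhere.} Apply Lemma \ref{lemMarker} to $V'$, obtaining a tame set $E$. If $x\in E$ and $T^gx\in E$ for some $L\leq g<2L$, then $g$ is unique, and we put $b(x)=(g,\beta_g(x))$. Otherwise put $b(x)=*$. The functions $a$ and $b$ are tame.

Suppose that $x\notin V$. Then $T^jx\notin V'$ for $|j|\leq2L$, so $x$ has a marker in $(j-L,j+L)$ for each such $j$. Taking $j=-L$, we see that the last marker $t\leq0$ satisfies $t>-2L$. Taking $j=t+L$, we see that the next marker $t+g>0$ satisfies $g<2L$. Hence $b(T^tx)=(g,i)$ for some $i$, and $x$ belongs to $T^{-t}(\beta_g^{-1}(i))$. This set has diameter less than $\delta$, because $0\leq-t<g$.

It follows that each level set of the tame function
$$\alpha(x)=\bigl(a(T^kx),b(T^kx)\bigr)_{-2L\leq k\leq0}$$
lies in one of these sets or in some $U_\xi$, and so has diameter less than $\delta$. The subshift $Y_\alpha$ is conjugate to $Y=Y_{(a,b)}$. It remains to show that $Y$ is $N$-small.

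{\sc Counting.} For $(a_k,b_k)_{k\in\Z}\in Y$, a \emph{run} is a maximal interval on which $a_k\neq*$. A \emph{block} is an interval $[k,k+g)$ with $b_k=(g,i)$. The following properties are local and hold for the itineraries of points of $X$, so they hold on $Y$.
\begin{itemize}
\item[(i)] Inside a run, $a_{k+1}=\sigma a_k$.
\item[(ii)] Distinct runs are more than $l$ apart.
\item[(iii)] Blocks are pairwise disjoint and have lengths in $[L,2L)$. A block of length $g$ has at most $e^{\theta g}$ possible labels $i$.
\item[(iv)] If $a_k=*$, then $k$ lies in a block.
\item[(v)] If $a_j\neq*$ for $|j-k|\leq2L$, then $b_k=*$.
\end{itemize}
For (ii), note that every time spent outside $V$ lies in an interval of $2l+1$ such times, centered at a time spent outside $U$. Property (v) holds because $E\cap V'=\varnothing$.

A point of $Y$ of period $n<L$ has no blocks, by (iii). By (iv) and (i) it equals $(\sigma^k\xi,*)_{k\in\Z}$ for some $\xi\in\Xi$, and it has the same least period as $\xi$. Thus $q_n(Y)\leq q_n(N)$ for $n<L$.

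Now consider the points of least period $n\geq L$. By (v) and (i), each of them has some $a_k=*$. So its first component is determined by the first and last positions of the runs modulo $n$, and by the labels at the first positions. By (ii) and \eqref{eqBinom}, the number of possibilities is at most
$$e^{2nH(1/l)}(1+|\Xi|)^{n/l}\leq e^{\eta n}.$$
The second component is determined by the first and last positions of the blocks modulo $n$, and by their labels. By (iii), there are at most $e^{2nH(1/L)}e^{\theta n}\leq e^{(\theta+\eta)n}$ possibilities. Hence
$$q_n(Y)\leq e^{(\theta+2\eta)n}\leq N^n/2\leq q_n(N).$$

A word of $Y$ of length $n$ is determined by its first letter and by the same data for the runs and blocks, now within an interval of length $n+2L$. So the number of such words is at most a constant times $e^{(\theta+2\eta)n}$, and $h(Y)<\log N$.
\end{proof}

The next two proofs use the fact that a non-zero integer is a difference of two powers of $2$ in at most one way. Identifying a signal by a pattern whose translates have small overlaps is a familiar idea in coding theory; see for example \cite{CSW}.

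\begin{lem}\label{lemHamming}
Let $Y\subseteq A^\Z$ be an $N$-small subshift and let $Q\geq1$. There is an embedding $\psi\colon Y\to\Sigma_N$ such that $\psi(y)$ and $\psi(y')$ differ in at least $Q$ coordinates whenever $y\neq y'$.
\end{lem}

\begin{proof}
Let $W_L$ be the subshift of $L$-spaced subsets of $\Z$, identified with their indicator functions. By \eqref{eqBinom}, its entropy is at most $H(1/L)$ and it has at most $e^{nH(1/L)}$ points of period $n$. Its only point of period less than $L$ is the empty set. So $q_n(Y\times W_L)=q_n(Y)$ for $n<L$. If $L$ is large, then also $q_n(Y\times W_L)\leq N^n/2$ for all $n\geq L$, and $h(Y\times W_L)<\log N$. Fix such an $L$. Theorem \ref{thmKrieger} gives an embedding $\phi\colon Y\times W_L\to\Sigma_N$.

The inverse of $\phi$ is a sliding block code, say of radius $\rho$. Each coordinate where two points differ is within $\rho$ of a coordinate where their images differ. Put $Q'=Q(2\rho+1)$, and call $y,y'\in Y$ \emph{close} if they are distinct and differ in fewer than $Q'$ coordinates. It suffices to find a continuous equivariant map $w\colon Y\to W_L$ such that $w(y)$ and $w(y')$ differ in at least $Q'$ coordinates whenever $y,y'$ are close. We can then take $\psi(y)=\phi(y,w(y))$.

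Let $S=\{2^jL:0\leq j\leq Q'\}$ and $L'=3\max S$. The map $Z\mapsto Z+S$ sends $W_{L'}$ into $W_L$. Suppose that $Z,Z'\in W_{L'}$ and $t\in Z\setminus Z'$. Then $t+S$ meets $t'+S$ for at most one $t'\in Z'$, and in at most one point. So $Z+S$ and $Z'+S$ differ in at least $Q'$ coordinates. It is therefore enough to find a continuous equivariant map $w'\colon Y\to W_{L'}$ with $w'(y)\neq w'(y')$ for all close pairs.

Let $R\geq3L'$. By greedy coloring, there is a coloring $\chi$ of the words of length $2R+1$, with at most $((2R+1)|A|)^{Q'}$ colors, in which distinct words that differ in fewer than $Q'$ letters have different colors. There are $2^{\lfloor R/(3L')\rfloor}$ subsets of $L'\Z\cap[0,R/3]$ that contain $0$. So, if $R$ is large, we can assign to each color $i$ a different such subset $Z_i$.

Let $V\subseteq Y$ be the clopen set of those $y$ for which there is $1\leq p<R$ with $y_j=y_{j-p}$ for all $j\in[-R,0]$. It contains the points of period less than $R$. Apply Lemma \ref{lemMarker} to the clopen sets of $Y$, with $R$ in place of $L$, and define
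$$w'(y)=\bigcup_{t\text{ marker of }y}\bigl(t+Z_{\chi(y_{t-R}\cdots y_{t+R})}\bigr).$$
This set is $L'$-spaced. The markers are exactly the elements $t$ of $w'(y)$ such that $w'(y)$ misses $[t-R/3,t)$. Hence $w'(y)$ determines the markers of $y$ and the colors attached to them.

Let $y,y'$ be close. After shifting, we may assume that their first difference is at $0$. They cannot both belong to $V$, since with the corresponding numbers $p,p'$ we would get
$$y_0=y_{-p}=y'_{-p}=y'_{-p-p'}=y_{-p-p'}=y_{-p'}=y'_{-p'}=y'_0.$$
So one of them has a marker $t\in(-R,R)$. Either $t$ is not a marker of the other, or the two colors at $t$ are different. In both cases $w'(y)\neq w'(y')$.
\end{proof}

\begin{prop}\label{propRepair}
Let $\alpha\colon X\to A$ be a tame function, with level sets of diameter less than $\delta$, such that $Y_\alpha$ is $N$-small. For every $M\geq1$ there are pairwise disjoint open sets $G_i$, $i\in\Z_N$, which separate $x$ and $y$ at $M$ or more times in $\Z$ whenever $\varrho(x,y)\geq\delta$.
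\end{prop}

\begin{proof}
Let $B$ be the union of the boundaries of the level sets of $\alpha$. Take $D\geq1$ such that each orbit visits $B$ at most $D$ times, and put
$$J=D|A|^D,\qquad Q=2J+M.$$
Let $\psi\colon Y_\alpha\to\Sigma_N$ be given by Lemma \ref{lemHamming} for this $Q$. By compactness there is $r\geq1$ with two properties, for all $\omega,\omega'\in Y_\alpha$. First, $\psi(\omega)_0$ depends only on $\omega_{-r},\ldots,\omega_r$. Second, if $\omega_0\neq\omega_0'$, then $\psi(\omega)$ and $\psi(\omega')$ differ in at least $Q$ coordinates of $[-r,r]$. Define
$$c_0(x)=\psi(\bar\alpha(x))_0\in\Z_N.$$
This function is locally constant at $T^kx$, provided that $T^jx\notin B$ for $|j-k|\leq r$.

For each word $u=u_{-2r}\cdots u_{2r}$ over $A$ consider the compact set
$$B_u=B\cap\bigcap_{|j|\leq2r}T^{-j}\,\overline{\alpha^{-1}(u_j)}.$$
For every $x$ there are at most $J$ pairs $(t,u)$ with $T^tx\in B_u$. Indeed, there are at most $D$ choices for $t$. Once $t$ is chosen, $u_j=\alpha(T^{t+j}x)$ is forced, except for the at most $D$ values of $j$ with $T^{t+j}x\in B$. Note that $J$ does not depend on $r$.

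Choose pairwise disjoint sets $S_u$, each consisting of
$$K=J+2D(6r+1)+M$$
powers of $2$ greater than $2r$. They have the following properties.
\begin{itemize}
\item[(a)] Each translate $t+S_u$ has at most one point in $[-r,r]$.
\item[(b)] If $(t,u)\neq(t',u')$, then $t+S_u$ and $t'+S_{u'}$ have at most one common point.
\end{itemize}
Let $R$ be the largest element of $\bigcup_uS_u$. Choose open sets $O_u\supseteq B_u$ so small that:
\begin{itemize}
\item[(c)] $\diam T^j\overline{O_u}<\delta$ for $|j|\leq2r$,
\item[(d)] for every $x$ there are at most $J$ pairs $(t,u)$ with $|t|\leq2R+2r$ and $T^tx\in\overline{O_u}$.
\end{itemize}
Condition (d) can be met because it involves finitely many compact sets $T^{-t}B_u$, any $J+1$ of which have empty intersection. The pairs in (d) are called \emph{active} for $x$. Define
$$\Pi=\bigcup_u\bigcup_{s\in S_u}T^sO_u,\qquad c=c_0+\mathbf 1_\Pi\pmod N,\qquad G_i=\inte c^{-1}(i).$$
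The set $\Pi$ is open. From its definition we also get:
\begin{itemize}
\item[(e)] if $|k|\leq R+2r$ and $T^kx\in\overline\Pi$, then $k\in t+S_u$ for some pair $(t,u)$ active for $x$.
\end{itemize}

The sets $G_i$ separate $x$ and $y$ at time $k$ if $c$ is locally constant at $T^kx$ and at $T^ky$, with different values. Since $\varrho(x,y)\geq\delta$ implies $\alpha(x)\neq\alpha(y)$, it suffices to find $M$ such times in each of the following cases.

{\sc Case 1:} \emph{$\alpha(x)\neq\alpha(y)$, and neither point visits $B$ during $[-2r,2r]$.} For $|k|\leq r$ the function $c_0$ is locally constant at $T^kx$ and $T^ky$. Its values at these two points differ for at least $Q=2J+M$ such times. By (a), (d) and (e), there are at most $2J$ times in $[-r,r]$ at which one of the two orbits is in $\overline\Pi$. At the other times $c=c_0$ near both points. This leaves at least $M$ separating times.

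{\sc Case 2:} \emph{$\varrho(x,y)\geq\delta$, and one of the points visits $B$ during $[-2r,2r]$.} Say $T^tx\in B$ with $|t|\leq2r$. Put $u_j=\alpha(T^{t+j}x)$, so that $T^tx\in B_u\subseteq O_u$. Then $T^kx\in\Pi$ for all $k\in t+S_u$. By (c), the pair $(t,u)$ is not active for $y$. By (b), (d) and (e), at most $J$ times $k\in t+S_u$ satisfy $T^ky\in\overline\Pi$.

Discard these times. Discard also the times within $3r$ of a visit of $x$ or $y$ to $B$; there are at most $2D(6r+1)$ of them. At least $M$ times $k\in t+S_u$ remain. For each of them $c_0$ is locally constant at both points, $c=c_0+1$ near $T^kx$, and $c=c_0$ near $T^ky$.

If $c_0(T^kx)=c_0(T^ky)$ for all the remaining $k$, then all of them are separating times. Otherwise there are a remaining $k$ and some $j$ with $|j-k|\leq r$ such that $\alpha(T^jx)\neq\alpha(T^jy)$. Neither $x$ nor $y$ visits $B$ during $[j-2r,j+2r]$. So Case 1 applies to $T^jx$ and $T^jy$, and again we have $M$ separating times.
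\end{proof}

\begin{proof}[Proof of Theorem \ref{thmSep}]
Now $T$ is a continuous map as in the statement. Let $\widetilde X\subseteq X^\Z$ be the space of full orbits, with the shift homeomorphism $\widetilde T$, the coordinate projections $\pi_k$, and the pseudometric $\varrho(x,y)=\dist(x_0,y_0)$. It is an inverse limit of copies of $X$, so $\dim\widetilde X\leq\dim X$ \cite{En}*{\S1.13}. The projection $\pi_0$ maps $\per_n(\widetilde T)$ homeomorphically onto $\per_n(T)$. Thus these sets have dimension at most zero, and the periodic points of $\widetilde T$ are $(N,\delta)$-codable. Pulling covers back by $\pi_0$, we also get $h_\delta(\widetilde T)\leq h_\delta(T)<\log N$.

Lemma \ref{lemCode} and Proposition \ref{propRepair} give disjoint open sets $G_i\subseteq\widetilde X$. The pairs with $\varrho(x,y)\geq\delta$ form a compact set. Hence there are compact sets $\widetilde F_i\subseteq G_i$ and $l\geq0$ such that the $\widetilde F_i$ separate each of these pairs at $M$ or more times in $[-l,l]$.

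Two full orbits with the same coordinate $-j$ agree on $[-j,\infty)$. As the $\widetilde F_i$ are compact and disjoint, there is $j\geq l$ such that the sets $\pi_{-j}(\widetilde F_i)$ are pairwise disjoint. Let $F_i\subseteq X$ be pairwise disjoint compact neighborhoods of them. We obtain the following property.
\begin{itemize}
\item[$(*)$] If $(x_k)$ and $(y_k)$ are full orbits with $\dist(x_0,y_0)\geq\delta$, then for $M$ or more indices $k\in[-j-l,0]$ the points $x_k$ and $y_k$ lie in the interiors of two different sets $F_i$.
\end{itemize}

Suppose that these sets fail to satisfy the conclusion for every $n$. Then there are points $x^{(n)},y^{(n)}\in X$ with $\dist(T^nx^{(n)},T^ny^{(n)})\geq\delta$ that are separated at fewer than $M$ times in $[0,n]$. Passing to a subsequence, we may assume that $T^{n+k}x^{(n)}\to x_k$ and $T^{n+k}y^{(n)}\to y_k$ for every $k\in\Z$. The limits are full orbits with $\dist(x_0,y_0)\geq\delta$. By $(*)$, for large $n$ in the subsequence the points $x^{(n)}$ and $y^{(n)}$ are separated at $M$ or more times in $[n-j-l,n]$. This contradiction proves the theorem.
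\end{proof}

\end{document}
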